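\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{On the Exact Constant in Jackson's Inequality for Derivatives of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson's inequality $E_{n-1}(f)\le \chi\, n^{-r}\omega(f^{(r)},\gamma\pi/n)$ for uniform trigonometric approximation is considered. For $\gamma=1$ and every even $r\ge 2$, the least constant is shown to be $K_r/2$, where $K_r$ is the Favard constant. This completes the theorem of Zhuk and Ligun, who treated odd $r$. For $r\ge4$ the same constant is proven to hold already at $\gamma=2/3+1/r$, and the number $2/3$ cannot be lowered. We also find the exact constant at every $\gamma\notin\{2/3,2/5,2/7,\dots\}$, for all $n$ and all $r\ge r_0(\gamma)$.
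\end{abstract}
\end{frontmatter}

\section{Introduction}

We are concerned with the least constant in Jackson's theorem for differentiable periodic functions, that is, in the inequality
\begin{equation}\label{jackson}
E_{n-1}(f)\le \frac{\chi}{n^r}\,\omega\Big(f^{(r)},\frac{\gamma\pi}{n}\Big).
\end{equation}
Here $f$ is real, $2\pi$-periodic and $r$ times continuously differentiable, $E_{n-1}(f)$ is its distance in the uniform norm $\|\cdot\|$ from the trigonometric polynomials of degree at most $n-1$, and $\omega(g,\delta)=\sup_{|x-y|\le\delta}|g(x)-g(y)|$. Given $n\ge1$ and $\gamma>0$, we denote by $\chi_{n,r}(\gamma)$ the least $\chi$ for which \eqref{jackson} holds for all such $f$.

The classical theorem of Favard \cite{F} and of Akhiezer and Krein \cite{AK} gives the sharp inequality
\[
E_{n-1}(f)\le \frac{K_r}{n^r}\|f^{(r)}\|,\qquad K_r=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}}.
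\]
Since $\omega(g,\delta)\le2\|g\|$, it follows that $\chi_{n,r}(\gamma)\ge K_r/2$. For $r=0$, Korneichuk \cite{K62,K82} proved that $\sup_n\chi_{n,0}(1/m)=(m+1)/2$ for $m=1,2,\dots$. For differentiable functions, Zhuk \cite{Zh} ($r=1$) and Ligun \cite{L73} (all odd $r$) showed that the lower bound is attained at the step $\pi/n$:
\begin{equation}\label{ZL}
E_{n-1}(f)\le \frac{K_r}{2n^r}\,\omega\Big(f^{(r)},\frac{\pi}{n}\Big).
\end{equation}
Pichugov \cite{P} found the exact constant at $\gamma=1/m$ when $r$ and $m$ are both odd. The problem of shortening the step is studied by Vinogradov and Zhuk \cite{VZ}, and a refinement of \eqref{ZL} for $r=1$ is given in \cite{BM}. See also \cite{L85} and the monograph \cite{Kbook}.

To our knowledge, the case of even $r\ge2$ in \eqref{ZL} has remained open. Our Theorem \ref{thm:even} below shows that \eqref{ZL} holds in this case as well. The simplest new instance is the sharp inequality
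\[
E_{n-1}(f)\le\frac{\pi^2}{16n^2}\,\omega\Big(f'',\frac\pi n\Big).
\]

For odd $r$ the bound \eqref{ZL} is realized by a linear method \cite{L73}. For even $r$ no linear method can realize it (Remark \ref{rem:linear}), so, like Korneichuk in \cite{K62}, we use a nonlinear intermediate approximation. We first reduce to the case where $f^{(r)}$ is a step function with unit jumps, in which consecutive jumps of equal sign are separated by a long interval of constancy. We call such an interval a \emph{landing}. If there are no landings, Favard's theorem gives the result. Otherwise we split off, at each landing, the change of level that takes place there. The error of approximating this piece turns out to be bounded, at every point, by the part of Favard's estimate that the landing leaves unused.

This reduction is carried out in the next section. In Section 3 we verify the required pointwise inequality and obtain \eqref{ZL} for even $r$. We also show that the least $\gamma$ with $\chi_{n,r}(\gamma)=K_r/2$ tends to $2/3$ as $r\to\infty$. In Section 4 we pass to shorter steps and, for large $r$, determine $\chi_{n,r}(\gamma)$ away from a sequence of transition points.

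\section{Favard kernels and staircases}

From now on $r\ge2$. We rescale so that the period is $2n$. The frequencies are then $\xi\in(\pi/n)\Z$, and polynomials of degree less than $n$ have frequencies $|\xi|<\pi$. A hat denotes Fourier coefficients for periodic functions, and the transform $\hat k(\xi)=\int k(x)e^{-i\xi x}dx$ for $k\in L_1(\R)$.

For a bounded $2n$-periodic $g$, let $\mathcal E(g)$ be the infimum of $\|e\|$ over the real continuous $2n$-periodic functions $e$ with
\begin{equation}\label{adm}
\hat e(\xi)=(i\xi)^{-r}\hat g(\xi),\qquad |\xi|\ge\pi .
\end{equation}
This is a seminorm which vanishes on constants and is continuous with respect to $L_1$ convergence on a period. If $g(x)=f^{(r)}(\pi x/n)$, then $E_{n-1}(f)=(\pi/n)^r\mathcal E(g)$. Therefore
\begin{equation}\label{chi}
\chi_{n,r}(\gamma)=\pi^r\sup\{\mathcal E(g):\ g \text{ continuous},\ \omega(g,\gamma)\le1\}.
\end{equation}

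We use the error kernel of Favard's method in an integral form that goes back to Bernstein \cite{B}. Let $P_t(x)=t/(\pi(t^2+x^2))$, and let $C_r(t)$ be $\cosh\pi t$ for even $r$ and $\sinh\pi t$ for odd $r$. Put $\theta(x)=\pi x-\pi r/2$ and
\begin{equation}\label{kernel}
A_r(x)=\int_0^\infty\frac{t^{r-1}P_t(x)}{(r-1)!\,C_r(t)}\,dt,\qquad k_r(x)=A_r(x)\cos\theta(x).
\end{equation}
The amplitude $A_r$ is continuous, positive, even, decreasing in $|x|$, and $O(x^{-2})$ at infinity. With the same $\theta$ we have $k_{r+1}=A_{r+1}\sin\theta$. We also need the square wave $s(x)=\sgn\cos\theta(-x)$ and the Euler spline
\[
\Phi_r(x)=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^{j(r+1)}\cos(2j+1)\pi x}{(2j+1)^{r+1}},\qquad \Phi_r(0)=K_r .
\]

\begin{lemma}\label{lem:kernel}
We have $\hat k_r(\xi)=(i\xi)^{-r}$ for $|\xi|\ge\pi$. Every $k\in L_1(\R)$ with this property satisfies $k*s=\pi^{-r}\Phi_r$. In particular, $\|k_r\|_1=\pi^{-r}K_r$.
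\end{lemma}

\begin{proof}
Recall that $\hat P_t(\xi)=e^{-t|\xi|}$. For $|\xi|\ge\pi$, the transforms of $P_t(x)\cos\pi x$ and $P_t(x)\sin\pi x$ are therefore $e^{-t|\xi|}\cosh\pi t$ and $-i\sgn(\xi)e^{-t|\xi|}\sinh\pi t$. Integration in $t$ gives the first claim. The second follows from the expansion
\[
s(x)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\cos\Big((2j+1)\Big(\pi x+\frac{\pi r}2\Big)\Big).
\]
Finally, $\|k_r\|_1=(k_r*s)(0)$.
\end{proof}

By a \emph{$\gamma$-staircase} we mean a $2n$-periodic step function with jumps $\varepsilon_i=\pm1$ at points $\dots<x_i<x_{i+1}<\dots$, finitely many in a period, such that
\[
\varepsilon_i=\varepsilon_{i+1}\quad\Longrightarrow\quad x_{i+1}-x_i\ge\gamma .
\]
Its landings are the intervals $(x_i,x_{i+1})$ with $\varepsilon_i=\varepsilon_{i+1}$. If $(m-1)\gamma<1$, an example is
\begin{equation}\label{model}
W_m(x)=\frac12\sum_{l=1}^m s(x-\tau_l),\qquad \tau_l=\Big(l-\frac{m+1}2\Big)\gamma,
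\end{equation}
which alternately climbs and descends $m$ steps.

\begin{lemma}\label{lem:reduction}
We have $\chi_{n,r}(\gamma)=\pi^r\sup\mathcal E(G)$, the supremum being taken over all $\gamma$-staircases. Moreover, if $(m-1)\gamma<1$, then
\begin{equation}\label{lower}
\chi_{n,r}(\gamma)\ge\frac12\sum_{l=1}^m\Phi_r(\tau_l).
\end{equation}
\end{lemma}

\begin{proof}
Fej\'er means do not increase the modulus of continuity, so in \eqref{chi} we may take $g$ to be a trigonometric polynomial. Then, apart from finitely many points in a period, $\lfloor g+t\rfloor$ is a step function with unit jumps for every $t$. Its values at points at most $\gamma$ apart differ by at most $1$, so it is a $\gamma$-staircase. The averages
\[
\frac1N\sum_{j=0}^{N-1}\Big\lfloor g+\frac jN\Big\rfloor=\frac{\lfloor Ng\rfloor}N
\]
converge uniformly to $g$. Hence $\mathcal E(g)\le\sup\mathcal E(G)$.

Conversely, the jumps of a staircase $G$ in a half-open interval of length at most $\gamma$ alternate in sign. Its Steklov means are therefore admissible in \eqref{chi}, and they converge to $G$ in $L_1$.

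By Lemma \ref{lem:kernel}, $k_r*W_m$ takes the value $(-1)^j\frac12\pi^{-r}\sum_l\Phi_r(\tau_l)$ at each integer $j$. Every polynomial $T$ of degree less than $n$ satisfies $\sum_{j=1}^{2n}(-1)^jT(j)=0$, and \eqref{lower} follows.
\end{proof}

The upper estimate now reduces to a statement about a single landing, which does not involve $n$.

\begin{proposition}\label{prop:landing}
Let $h=\gamma/2$, and suppose that
\begin{equation}\label{landing}
|k_{r+1}(x-h)+k_{r+1}(x+h)|\le\int_{x-h}^{x+h}|k_r(y)|\,dy,\qquad x\in\R .
\end{equation}
Then $\chi_{n,r}(\gamma)=K_r/2$ for every $n$.
\end{proposition}

\begin{proof}
Let $G$ be a $\gamma$-staircase. For each landing $(x_i,x_{i+1})$ let $t_i$ be its midpoint, and let $J_i=(t_i-h,t_i+h)\subset(x_i,x_{i+1})$. These intervals are disjoint.

Define a periodic function $G_0$ as follows. If $(x_i,x_{i+1})$ is not a landing, set $G_0=\varepsilon_i/2$ on it. On a landing, set $G_0=\varepsilon_i/2$ to the left of $J_i$, $G_0=0$ on $J_i$, and $G_0=-\varepsilon_i/2$ to the right of $J_i$. Comparing jumps, we find that
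\[
G'=G_0'+\sum_{\text{landings}}\frac{\varepsilon_i}2\big(\delta_{t_i-h}+\delta_{t_i+h}\big)
\]
as distributions. This remains true when $J_i$ is the whole landing. By Lemma \ref{lem:kernel}, the function
\[
e(x)=(k_r*G_0)(x)+\sum_{\text{landings}}\frac{\varepsilon_i}2\big(k_{r+1}(x-t_i+h)+k_{r+1}(x-t_i-h)\big)
\]
satisfies \eqref{adm} with $g=G$. Since $|G_0|\le1/2$ and $G_0$ vanishes on the $J_i$, the hypothesis gives
\[
|e(x)|\le\frac12\int_{\R\setminus\bigcup J_i}|k_r(x-y)|\,dy+\frac12\sum_i\int_{J_i}|k_r(x-y)|\,dy=\frac{K_r}{2\pi^r}.
\]
Thus $\chi_{n,r}(\gamma)\le K_r/2$. The reverse inequality is \eqref{lower} with $m=1$.
\end{proof}

\section{The constant for even $r$ and the least step}

In this section we verify \eqref{landing}. Both of its sides are even, so we always assume $x\ge0$. We shall repeatedly use Chebyshev's inequality in the following form: the weighted mean of a decreasing function does not increase when the weight is multiplied by a positive nondecreasing factor.

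The case $r=2$ is treated by explicit integration.

\begin{lemma}\label{lem:two}
Inequality \eqref{landing} holds for $r=2$ and $\gamma=1$.
\end{lemma}

\begin{proof}
Write $a=2\pi A_2$, $b=2\pi A_3$, and $d(x)=b(x-\frac12)-b(x+\frac12)\ge0$. We must show that
\begin{equation}\label{two}
|\cos\pi x|\,d(x)\le\int_{x-1/2}^{x+1/2}|\cos\pi y|\,a(y)\,dy .
\end{equation}
Insert $t/(t^2+x^2)=\int_0^\infty e^{-\sigma x}\sin\sigma t\,d\sigma$ in \eqref{kernel}, and differentiate the classical formulas
\[
\int_0^\infty\frac{\cos\sigma t}{\cosh\pi t}\,dt=\frac1{2\cosh(\sigma/2)},\qquad
\int_0^\infty\frac{\sin\sigma t}{\sinh\pi t}\,dt=\frac12\tanh\frac\sigma2
\]
once and twice, respectively. This yields
\[
a(x)=\int_0^\infty\frac{e^{-\sigma x}\sinh(\sigma/2)}{2\cosh^2(\sigma/2)}\,d\sigma,\qquad
b(x)=\int_0^\infty\frac{e^{-\sigma x}\sinh(\sigma/2)}{4\cosh^3(\sigma/2)}\,d\sigma .
\]
With $u=e^{-\sigma/2}$ we obtain, for $x\ge0$ and $x\ge\frac12$ respectively,
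\[
a(x)=2\int_0^1u^{2x}\frac{1-u^2}{(1+u^2)^2}\,du,\qquad
d(x)=2\int_0^1u^{2x}\frac{(1-u^2)^2}{(1+u^2)^3}\,du .
\]
Hence $a$ is decreasing and convex on $[0,\infty)$, and $d$ is log-convex on $[\frac12,\infty)$. On the latter interval $d/a$ is a mean of $(1-u^2)/(1+u^2)$, and it is nonincreasing by Chebyshev's inequality. Direct integration gives
\[
a(\tfrac12)=1-\log2,\quad d(\tfrac12)=\log2-\tfrac12,\quad a(1)=\pi-3,\quad d(1)=4-\tfrac{5\pi}4 .
\]
Consequently
\begin{equation}\label{ratios}
\frac da<0.63<\frac2\pi\ \text{ on }[\tfrac12,\infty),\qquad
\frac da<0.516\ \text{ on }[1,\infty),\qquad
\log\frac{d(1/2)}{d(1)}<1 .
\end{equation}

The measure $\frac\pi2|\cos\pi y|\,dy$ has mass one on every unit interval. By Jensen's inequality, the right side of \eqref{two} is at least $\frac2\pi a(\mu(x))$, where
\[
\mu(x)=\frac\pi2\int_{x-1/2}^{x+1/2}|y\cos\pi y|\,dy .
\]
Here $\mu'(x)=\frac\pi2|\sin\pi x|\min\{2x,1\}\ge0$. By symmetry, $\mu(\frac12)=\frac12$ and $\mu(j)=j$ for integers $j\ge1$. We distinguish three cases, in which $j\ge1$ and $0\le v\le\frac12$.

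If $0\le x\le\frac12$, then
\[
d(x)\le b(0)-b(1)=d(\tfrac12)<\tfrac2\pi a(\tfrac12)\le\tfrac2\pi a(\mu(x)).
\]

If $x=j+v$, then $\mu(x)=j+\sin^2(\pi v/2)\le x$. Hence $d(x)<\frac2\pi a(x)\le\frac2\pi a(\mu(x))$.

If $x=j-v$, then $\mu(x)\le j$. Log-convexity and \eqref{ratios} give $d(x)\le e^{2v}d(j)$. Since $\cos\pi v\le e^{-\pi^2v^2/2}$, we conclude that
\[
|\cos\pi x|\,d(x)\le e^{2/\pi^2}d(j)<1.225\cdot0.516\,a(j)<\tfrac2\pi a(\mu(x)).\qedhere
\]
\end{proof}

For $r\ge4$ it is enough to know that the amplitudes vary slowly. Let $\lambda(\sigma)=\sum_{j\ge0}(2j+1)^{-\sigma}$ and $\beta(\sigma)=\sum_{j\ge0}(-1)^j(2j+1)^{-\sigma}$, so that
\begin{equation}\label{moments}
\int_0^\infty\frac{t^{\sigma-1}}{\sinh\pi t}\,dt=\frac{2\Gamma(\sigma)\lambda(\sigma)}{\pi^\sigma},\qquad
\int_0^\infty\frac{t^{\sigma-1}}{\cosh\pi t}\,dt=\frac{2\Gamma(\sigma)\beta(\sigma)}{\pi^\sigma}.
\end{equation}
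For the rest of the paper we write
\[
B=A_{r+1},\qquad \kappa=\frac{\pi\lambda(r-1)}{(r-1)\lambda(r)},\qquad \eta=\frac{\lambda(r-1)}{\beta(r-1)} .
\]

\begin{lemma}\label{lem:amplitude}
For $r\ge4$ we have $|B'|\le\kappa B$ and $\pi B\le\eta(1+1/r)A_r$ on $\R$.
\end{lemma}

\begin{proof}
Both $|\partial_xP_t|$ and $|\partial_tP_t|$ are at most $P_t/t$. Thus $|B'(x)|/B(x)$ is at most the mean of $1/t$ with the weight
\[
\frac{t^{r-1}}{\sinh\pi t}\cdot\frac{\sinh\pi t}{C_{r+1}(t)}\cdot\frac{t^2}{t^2+x^2}.
\]
The last two factors are nondecreasing in $t$. Without them the mean equals $\kappa$, by \eqref{moments}. This proves the first inequality.

Next let $w(t)=t^r/(r!\sinh\pi t)$. Then $\pi w\le\pi w\coth\pi t=rw/t-w'$, and integration by parts gives
\[
\pi B\le\int_0^\infty\Big(\frac rtP_t+\partial_tP_t\Big)w\,dt
\le\frac{r+1}r\int_0^\infty\frac{t^{r-1}P_t}{(r-1)!\sinh\pi t}\,dt .
\]
For odd $r$ the last integral is $A_r$, and $\eta>1$. For even $r$ its ratio to $A_r$ is the mean of $\coth\pi t$ with the weight $\frac{t^{r-2}}{\cosh\pi t}\cdot\frac{t^2}{t^2+x^2}$. Dropping the second factor, we see that this mean is at most $\eta$.
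\end{proof}

\begin{lemma}\label{lem:four}
Inequality \eqref{landing} holds for $r\ge4$ and $\gamma=\frac23+\frac1r$.
\end{lemma}

\begin{proof}
Note that $h<\frac12$, and put $c=\cos\pi h$. As $x\ge0$, the ratio $q=B(x+h)/B(x-h)$ lies in $[e^{-2\kappa h},1]$. The left side of \eqref{landing} is at most
\[
B(x-h)\,|e^{-i\pi h}+qe^{i\pi h}|=B(x-h)\sqrt{(1-q)^2+4qc^2}.
\]
The radicand is convex in $q$. Checking the two endpoints, we bound this expression by $2B(x-h)e^{-\kappa h}X$, where
\[
X=\max\Big\{ce^{\kappa h},\ \sqrt{c^2+\sinh^2\kappa h}\Big\}.
\]

For the right side, let $w(u)=|\cos\theta(x+u)|$. The integral of $w$ over $[-h,h]$ is least when $w(0)=0$, so it is at least $\frac2\pi(1-c)$. Also $|w(u)-w(-u)|\le\sin2\pi u$ for $0\le u\le h$, whence
\[
\int_{-h}^hu\,w(u)\,du\le\int_0^{1/2}u\sin2\pi u\,du=\frac1{4\pi}.
\]
By Lemma \ref{lem:amplitude}, for $|u|\le h$,
\[
A_r(x+u)\ge\frac{\pi r}{\eta(r+1)}\,B(x-h)e^{-\kappa h}(1-\kappa u).
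\]
So the right side of \eqref{landing} is at least $2B(x-h)e^{-\kappa h}Y$, where
\[
Y=\frac{r\,(1-c-\kappa/8)}{\eta(r+1)}.
\]
It remains to check that $X\le Y$.

If $r=4$, then $\kappa=\eta=28\zeta(3)/\pi^3<1.086$, $h=11/24$, and $c=\sin(\pi/24)<0.131$. Hence $\kappa h<0.498$ and $\sinh\kappa h<0.519$. This gives $X<0.536<0.539<Y$.

If $r\ge5$, then $\kappa\le\pi\lambda(4)/(r-1)\le4/r$ and $h\le13/30$. Hence $\kappa h\le\sinh\kappa h\le1.8/r$. Concavity of the cosine gives $c\le\frac12-1.36/r$. Therefore
\[
ce^{\kappa h}\le\tfrac12e^{(1.8-2.72)/r},\qquad c^2+\sinh^2\kappa h\le\frac14-\frac{1.36}r+\frac{5.1}{r^2},
\]
and $X\le\frac12$. On the other hand, $\lambda(r-1)\le1+1.2\cdot3^{1-r}$ and $\beta(r-1)\ge1-3^{1-r}$. Thus $\eta\le1+3^{2-r}\le1+0.72/(r+1)$, and
\[
Y\ge\frac{r+1.72}{2\eta(r+1)}\ge\frac12.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:even}
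Let $r\ge2$ be even and $n\ge1$. Every real $2\pi$-periodic $f\in C^r$ satisfies
\[
E_{n-1}(f)\le\frac{K_r}{2n^r}\,\omega\Big(f^{(r)},\frac\pi n\Big),
\]
and the constant is the least possible for each $n$.
\end{theorem}

\begin{proof}
For $r=2$ combine Proposition \ref{prop:landing} with Lemma \ref{lem:two}. For $r\ge4$ use Lemma \ref{lem:four} instead, noting that $\frac23+\frac1r<1$ and that $\chi_{n,r}$ is nonincreasing and bounded below by $K_r/2$.
\end{proof}

The same lemma locates the least step for both parities.

\begin{theorem}\label{thm:step}
Let $r\ge4$ and $n\ge1$. Then $\chi_{n,r}(\gamma)=K_r/2$ for $\gamma\ge\frac23+\frac1r$, while $\chi_{n,r}(\gamma)>K_r/2$ for $\gamma\le\frac23-3^{-r}$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:landing} and Lemma \ref{lem:four}. For the second, \eqref{lower} with $m=2$ gives $\chi_{n,r}(\gamma)\ge\Phi_r(\gamma/2)$. Separating the terms with $3\mid 2j+1$ in the series, we find $\Phi_r(\frac13)=\frac12K_r(1+(-3)^{-r})$. The Euler spline is concave on $[-\frac12,\frac12]$, so
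\[
\Phi_r(\gamma/2)\ge K_r\Big(1-\frac{3\gamma}4(1+3^{-r})\Big)>\frac{K_r}2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:linear}
For even $r$, no linear method attains the constant $K_r/2$, whatever the step. Suppose that one did. After averaging over translations and rescaling, its error has the form $N*g$, where $N$ is the periodization of $k_r$ plus a polynomial $T$ of degree less than $n$. Derivatives have mean zero, so we may choose the constant term of $T$ to make $N$ of mean zero. Then $\|N*g\|\le\|k_r\|_1\|g\|$ for all continuous $g$, which means that
\[
\int_0^{2n}|N|\le\|k_r\|_1=\int_0^{2n}N\sgn\cos\theta .
\]
So $N\cos\theta\ge0$, and $N$ vanishes at the $2n$ zeros of $\cos\theta$ in a period. This forces $T=0$, and hence $\hat k_r(0)=0$. But \eqref{kernel} gives $(r-1)!\,|\hat k_r(0)|=\int_0^\infty t^{r-1}e^{-\pi t}(\cosh\pi t)^{-1}dt>0$.
\end{remark}

\section{Shorter steps and the transitions of the extremal staircase}

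We now show that for large $r$ equality holds in \eqref{lower} when $m$ is the integer nearest to $1/\gamma$. The case $m=1$ is contained in Theorem \ref{thm:step}. So fix $m\ge2$ and $\gamma$ with $|1/\gamma-m|<\frac12$. Equivalently,
\begin{equation}\label{edge}
\frac\gamma4<\frac12-\tau_m<\frac{3\gamma}4 .
\end{equation}
Throughout this section $r$ is large in terms of $\gamma$, and implied constants depend on $\gamma$ alone. Let $Z=\frac{r+1}2+\Z$ be the set of zeros of $\cos\theta$. Fix a real even Schwartz function $\phi$ with $\hat\phi(0)=1$ and $\hat\phi$ supported in $[-1,1]$. We begin by adapting Favard's kernel to the staircase $W_m$ of \eqref{model}.

\begin{lemma}\label{lem:adapted}
There is a real $k\in L_1(\R)$, with $\hat k(\xi)=(i\xi)^{-r}$ for $|\xi|\ge\pi$, and a decomposition $k=H'+p$ with the following properties.
\begin{itemize}
\item[(a)] The function $p$ is supported in $[-1,2]$, and $\rho=\int p$ satisfies $\|p\|_1=|\rho|=O((2\pi)^{-r})$ and $(p*W_m)(0)=m|\rho|/2$.
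\item[(b)] The function $H$ is continuous and vanishes outside disjoint open intervals $I_z$, $z\in Z$, with endpoints $z\pm\frac12+O(1/r)$. On $I_z$,
\[
H(z+u)=\sin\theta(z)\,B(z)\,\psi_z(u),
\]
where $\psi_z$ is positive and unimodal, and $\psi_z(u)-\cos\pi u$ is $O(1/r)$ together with its first two derivatives.
\item[(c)] For each $z\in Z$ we have $\sum_{l=1}^m\psi_z'(\tau_l)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:amplitude}, $B'=O(B/r)$. The same argument with $|\partial_x^2P_t|\le6P_t/t^2$ gives $B''=O(B/r^2)$. Moreover $C_{r+1}(t)\le e^{\pi t}$, and the mass of the density $\pi^{r+1}t^re^{-\pi t}/r!$ on $[r/4,r]$ tends to $1$. Hence
\begin{equation}\label{Blower}
\frac{\pi^{-r}}{r^2+x^2}=O\Big(\frac{B(x)}r\Big),\qquad \frac{(2\pi)^{-r}}{1+x^2}=O\big(r2^{-r}B(x)\big).
\end{equation}

The function $Q(\xi)=\sum_l\cos\tau_l\xi$ is positive on $[-\pi,\pi]$. Define $k$ by $\hat k(\xi)=(i\xi)^{-r}$ for $|\xi|\ge\pi$ and
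\begin{equation}\label{khat}
\hat k(\xi)=-\sum_{j\ne0}(-1)^{j(r+1)}\frac{Q(\xi+2\pi j)}{Q(\xi)}\big(i(\xi+2\pi j)\big)^{-r},\qquad|\xi|<\pi .
\end{equation}
At $\xi=\pi$ the terms with indices $j\ge1$ and $-1-j$ cancel, so $\hat k$ is continuous. The function $k$ is real and has the parity of $r$. The number $\rho=\hat k(0)$ is $O((2\pi)^{-r})$, and it is zero for odd $r$.

By Fourier inversion, a function $F$ with integrable transform vanishes on $Z$ exactly when $\sum_j(-1)^{j(r+1)}\hat F(\xi+2\pi j)=0$ almost everywhere. Taking $\hat F=Q\hat k$ gives
\begin{equation}\label{stationary}
\sum_{l=1}^mk(z+\tau_l)=0,\qquad z\in Z .
\end{equation}
The same criterion shows that $\hat k_{r+1}$ is given by \eqref{khat} with $r+1$ in place of $r$ and $Q=1$.

Define $V$ by $\hat V=(\hat k-\rho\hat\phi)/(i\xi)-\hat k_{r+1}$. Then $\hat V$ is smooth on $[-\pi,\pi]$ and vanishes for $|\xi|\ge\pi$. On $[-\pi/2,\pi/2]$ it is $O(4^{-r})$ together with two derivatives. On $[\pi/2,\pi]$, up to an error of the same kind, it equals
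\[
\big(i(2\pi-\xi)\big)^{-r-1}\Big(\frac{(2\pi-\xi)Q(2\pi-\xi)}{\xi Q(\xi)}-1\Big).
\]
The second factor is smooth, independent of $r$, and zero at $\xi=\pi$. Using symmetry for negative $\xi$, we get on $[-\pi,\pi]$
\[
\int|\hat V|=O(\pi^{-r}r^{-2}),\qquad \sup|\hat V'|+\int|\hat V''|=O(\pi^{-r}).
\]
Estimating the inversion integral both directly and after two integrations by parts, we see that $V$, $V'$ and $V''$ are $O(\pi^{-r}/(r^2+x^2))$.

Now put
\[
H_-(x)=k_{r+1}(x)+V(x)+\rho\int_{-\infty}^x\phi,\qquad H_+=H_--\rho .
\]
Both are primitives of $k$. By \eqref{Blower},
\begin{equation}\label{Hasym}
H_\pm^{(\nu)}=B\cdot\big((\sin\theta)^{(\nu)}+O(1/r)\big),\qquad \nu=0,1,2,
\end{equation}
on $x\le2$ for $H_-$ and on $x\ge-1$ for $H_+$. In particular $k\in L_1(\R)$.

If $\rho=0$, take $H=H_-$ and $p=0$. Otherwise $r$ is even, and we choose $y_0\in\{0,1\}$ with $\cos\theta(y_0)=\sgn\rho$. Near $y_0$ the kernel $k$ has the sign of $\rho$, and $H_\pm$ has a zero $y_\pm=y_0+O(1/r)$. Since $\int_{y_-}^{y_+}k=\rho$, we have $y_-<y_+$. Let $H$ equal $H_-$ to the left of $y_-$, zero on $[y_-,y_+]$, and $H_+$ to the right of $y_+$. Let $p$ equal $k$ on $[y_-,y_+]$ and zero elsewhere. On that interval $W_m(-y)=\frac m2\sgn\rho$, which gives (a). Properties (b) and (c) follow from \eqref{Hasym} and \eqref{stationary}.
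\end{proof}

Put $M_z=\sum_l\psi_z(\tau_l)$. We call a set \emph{separated} if its points are at least $\gamma$ apart.

\begin{lemma}\label{lem:packing}
There is $\delta\in(0,\frac12\sin\frac{\pi\gamma}8)$, depending only on $\gamma$, such that the following holds for large $r$ and all $z\in Z$. Every separated set $U\subset I_z-z$ satisfies $\sum_U\psi_z\le M_z$. If $\sum_U\psi_z\ge M_z-\delta$, then $U=\{u_1<\dots<u_m\}$ with $|u_l-\tau_l|<\gamma/8$.
\end{lemma}

\begin{proof}
Consider first $\sum_U\cos\pi u$ for separated sets of $j$ points in $[-\frac12,\frac12]$. By strict concavity the maximizer is unique, hence symmetric, and hence it is the centered progression with difference $\gamma$. The maximum is $\sin(j\pi\gamma/2)/\sin(\pi\gamma/2)$, which is strictly largest for $j=m$. The second claim now follows by compactness, because $\psi_z(u)-\cos\pi u\to0$ uniformly in $u$ and $z$.

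It suffices to prove the first claim for the sets just described. By \eqref{edge} they lie in an interval on which $\psi_z$ is concave, so
\[
\sum_U\psi_z\le M_z+\sum_l\psi_z'(\tau_l)(u_l-\tau_l).
\]
The numbers $u_l-\tau_l$ are nondecreasing, while the $\psi_z'(\tau_l)$ are decreasing with sum zero. The last sum is therefore nonpositive.
\end{proof}

Let $F$ be a $\gamma$-staircase with jumps $\varepsilon_i$ at $x_i$, and set
\[
S_z=-\sin\theta(z)\sum_{x_i\in I_z}\varepsilon_i\psi_z(x_i-z),\qquad\text{so that}\qquad\int_\R H'F=\sum_{z\in Z}B(z)S_z .
\]
We call $z$ \emph{good} if $S_z\ge M_z-\delta$. The \emph{level} of a jump is the mean of the two one-sided values of $F$. Consecutive jumps have the same level exactly when their signs are opposite. Hence jumps of different levels are at least $\gamma$ apart.

\begin{lemma}\label{lem:good}
We have $S_z\le M_z$ for all $z$. If $z$ and $z+1$ are good, then the same $m$ consecutive levels occur in $I_z$ and in $I_{z+1}$, and no other level occurs in the convex hull of $I_z\cup I_{z+1}$.
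\end{lemma}

\begin{proof}
The jumps of a given level alternate in sign. An alternating sum of successive values of a nonnegative unimodal function is at most the largest of these values, as one sees by integrating over superlevel sets. For each level occurring in $I_z$, select a jump at which $\psi_z$ is largest. The selected points are separated, so $S_z\le M_z$ by Lemma \ref{lem:packing}.

Suppose that $z$ and $z+1$ are good. By symmetry we may assume that upward jumps count positively in $S_z$, and therefore downward jumps count positively in $S_{z+1}$. The selected points are $y_1<\dots<y_m$ in $I_z$ and $y_1'<\dots<y_m'$ in $I_{z+1}$, within $\gamma/8$ of $z+\tau_l$ and $z+1+\tau_l$ respectively. The contribution of each level is within $\delta$ of the value at its selected point.

By \eqref{edge}, each point of the convex hull is less than $\gamma$ from its nearest selected point. A jump there must have the level of that selected point. In particular the levels of $y_l$ and $y_{l+1}$ differ by one, and since they are all distinct, they are monotone in $l$.

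Let $\Lambda$ be the level of $y_m$. The jumps of level $\Lambda$ in $I_z$ lie in $[y_{m-1}+\gamma,\infty)$, where $\psi_z(\cdot-z)$ is strictly decreasing. So $y_m$ is the first of them. It is upward, since otherwise this level would contribute at most $0$, whereas $\psi_z(y_m-z)>\delta$. The preceding jump has the level of $y_{m-1}$, so it is upward too. Hence the levels in $I_z$ are $\Lambda-m+1,\dots,\Lambda$. In the same way, $y_1'$ is a downward jump, it is the last jump of its level $\Lambda'$ in $I_{z+1}$, and the levels there are $\Lambda'-m+1,\dots,\Lambda'$.

Assume that $\Lambda\ne\Lambda'$. The jumps in $[y_m,y_1']$ then form two successive groups: those of level $\Lambda$ in $[y_m,y_1'-\gamma]$, and those of level $\Lambda'$ in $[y_m+\gamma,y_1']$. By \eqref{edge}, $y_1'-\gamma<z+\frac12-\frac\gamma8$, so $\psi_z(\cdot-z)>\delta$ on the first group. If that group had an even number of jumps, it would contribute less than $\psi_z(y_m-z)-\delta$. Hence its last jump is upward. Likewise the first jump of the second group is downward. These are consecutive jumps of opposite signs, so they have the same level, a contradiction.
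\end{proof}

With these lemmas the constant can be determined.

\begin{theorem}\label{thm:all}
Let $m\ge1$ be an integer and $|1/\gamma-m|<\frac12$. There is $r_0(\gamma)$ such that, for all $r\ge r_0(\gamma)$ and all $n\ge1$,
\begin{equation}\label{exact}
\chi_{n,r}(\gamma)=\frac12\sum_{l=1}^m\Phi_r\Big(\Big(l-\frac{m+1}2\Big)\gamma\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $m\ge2$, and by \eqref{lower} only the upper estimate is needed. Given a $\gamma$-staircase $G$, we first construct a periodic step function $G_1$ such that:
\begin{itemize}
\item[(i)] $|G-G_1|\le m/2$;
\item[(ii)] the jumps of $G_1$ are $\pm1$ and occur on a separated set;
\item[(iii)] if $G$ takes exactly $m+1$ values on an interval, then $G_1$ is constant on that interval from the moment $G$ has taken all of them.
\end{itemize}
If $G$ has at most $m+1$ values, a constant will do. Otherwise we use the play operator of hysteresis theory \cite{KP}. Start at a minimum of $G$ with $G_1=G+m/2$ and move to the right. Keep $G_1$ constant unless a jump of $G$ would violate (i), and in that case let $G_1$ make the same jump.

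Then $G_1\ge\min G+m/2$ throughout, with equality at each minimum of $G$, so $G_1$ extends periodically. Consecutive jumps of $G_1$ occur at levels of $G$ that differ by $1$ or by $m$, which gives (ii). In (iii), once $G$ has taken its least and its greatest value on the interval, $G_1$ equals their mean and has no further reason to move.

Let $\Psi(x)=\int_{-\infty}^x(p-\rho\phi)$. By Lemma \ref{lem:adapted}(a) and \eqref{Blower}, $\Psi=O(r2^{-r}B)$. The function
\[
e=k*G-\rho\,\phi*G_1=H'*G+p*(G-G_1)+\Psi*G_1'
\]
satisfies \eqref{adm} with $g=G$. Fix $x$ and apply Lemma \ref{lem:good} to $F(y)=G(x-y)$. Together with (i), it gives
\[
e(x)\le\sum_{z\in Z}B(z)M_z+\frac m2|\rho|-\delta\sum_{z\text{ not good}}B(z)+\sum_t|\Psi(x-t)|,
\]
where $t$ runs over the jump points of $G_1$.

For such a $t$, take $z\in Z$ with $z\le x-t<z+1$. The points $z,z+1,z+2$ cannot all be good. Otherwise $G$ would take only $m+1$ values on the convex hull of $(x-I_{z+2})\cup(x-I_z)$, and all of them already on $x-I_{z+2}$, so that (iii) would exclude a jump at $t$. We may thus assign $t$ to a point $z'\in Z$ which is not good and lies within distance $2$ of $x-t$. By (ii), each $z'$ receives at most $4/\gamma+1$ jumps, and each of them contributes $O(r2^{-r}B(z'))$. For large $r$ the last sum is therefore absorbed by the preceding one.

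The same argument applies to $-G$ and $-G_1$. We conclude that
\[
\|e\|\le\sum_{z\in Z}B(z)M_z+\frac m2|\rho| .
\]
For $F(y)=W_m(-y)$ we have $S_z=M_z$ for all $z$. By Lemma \ref{lem:adapted}(a), the right side is therefore $(k*W_m)(0)$, which equals $\frac12\pi^{-r}\sum_l\Phi_r(\tau_l)$ by Lemma \ref{lem:kernel}. Lemma \ref{lem:reduction} completes the proof.
\end{proof}

For large $r$, then, the square wave is extremal as long as $\gamma$ stays above $2/3$, and the extremal staircase gains one step each time $\gamma$ passes a neighborhood of one of the points $2/3,2/5,2/7,\dots$. Our argument does not give the constant at these transition points, nor for small $r$ when $m\ge2$. Theorems \ref{thm:even} and \ref{thm:all}, together with \cite{L73,P}, suggest the following.

\medskip
\noindent{\bf Conjecture.} For $\gamma=1/m$, formula \eqref{exact} holds for all $r\ge2$ and all $m,n\ge1$.

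\end{document}
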